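# Quantum capacity of an arbitrarily lossy beam splitter assisted by a single photon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A beam splitter of transmissivity $\lambda<1/2$ transmits no quantum information when its second port is in a Gaussian state. We prove that a single photon in that port makes the quantum capacity positive for every $\lambda\in(0,1/2)$. The same holds for every non-Gaussian state of finite stellar rank, for every cat state, and for a generic pure state. For an environment with many photons, we find the asymptotics of the coherent information of thermal inputs, which proves a conjecture of Mele, Lami and Giovannetti. Finally, a rate that stays positive as $\lambda\to0$ requires an environment energy of order $1/\lambda$, and any larger order allows the capacity of the noiseless channel to be approached. This answers a question of Lami, Plenio, Giovannetti and Holevo and determines their constant in the limit of high loss.

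**Contents.** 1. Model and Results. 2. Output Supports: The Fixed Environment. 3. Photon Statistics: The Fock Environment. 4. Energy and Capacity Bounds. 5. Concluding Remarks. Appendix.

## 1. Model and Results

### 1.1. The Model

A signal mode and an environment mode meet on a beam splitter of transmissivity $\lambda\in[0,1]$. One output mode, $B$, goes to the receiver. The other, $E$, is lost. We write $\eta:=1-\lambda$ throughout.

Each mode is described by the Bargmann space $\mathcal H$ of entire functions that are square integrable against $\pi^{-1}e^{-|z|^2}d^2z$. The annihilation operator is $\partial_z$, and the Fock state $|n\rangle$ is $z^n/\sqrt{n!}$. We denote the annihilation operators of the signal and the environment by $a$ and $b$. The *energy* of a state is its mean photon number.

The beam splitter is the unitary operator
$$
(U_\lambda\Xi)(X,Y)=\Xi\big(\sqrt\lambda X+\sqrt\eta\,Y,\ \sqrt\eta X-\sqrt\lambda\,Y\big), \tag{1.1}
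$$
where $X$ and $Y$ are the variables of $B$ and $E$. An environment state $\sigma$, always assumed to have finite energy, defines the *general attenuator*
$$
\Phi_{\lambda,\sigma}(\rho):=\operatorname{Tr}_E\,U_\lambda(\rho\otimes\sigma)U_\lambda^* . \tag{1.2}
$$
We identify a non-zero vector with the pure state that it defines.

Let $S$ be the von Neumann entropy, with natural logarithms. If $R$ purifies the input $\rho$, the *coherent information* is $I(\rho,\Phi):=S(B)-S(RB)$. For pure $\sigma$,
$$
I(\rho,\Phi_{\lambda,\sigma})=S(B)-S(E)=S(RE)-S(E). \tag{1.3}
$$
By the coding theorem [18, Theorem 5], the quantum capacity with input energy at most $N$ per use is
$$
Q(\Phi,N)=\sup_{m\ge1}\frac1m\sup\big\{I(\rho,\Phi^{\otimes m}):\ \rho\text{ has energy at most }mN\big\}. \tag{1.4}
$$
It is at most the capacity of the noiseless channel,
$$
g(N):=(N+1)\log(N+1)-N\log N,
$$
which is the entropy of the thermal state $\tau_N$ of energy $N$.

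**Remark 1.1.** If one input $\rho$ of finite energy has $I(\rho,\Phi)>0$, then $Q(\Phi,N)>0$ for every $N>0$. Indeed, pure inputs have zero coherent information, so in (1.4) one may tensor $\rho$ with sufficiently many vacua.

### 1.2. Capacity for a Fixed Environment

For Gaussian $\sigma$ the capacity vanishes when $\lambda\le1/2$. Lami, Plenio, Giovannetti and Holevo [10] showed that non-Gaussian environments can overcome this barrier: for $\lambda<1/2$ the capacity is positive if $\sigma=|n\rangle$ and $1/(n+1)\le\lambda\le1/n$. Wang and Jiang [17] obtained perfect transmission with ideal Gottesman–Kitaev–Preskill states. Voss, Li, Wang and Jiang [16] gave schemes with large cat and comb states, and studied small Fock and cat states numerically.

In the constructions that reach arbitrarily small $\lambda$, the environment is adapted to $\lambda$, and its energy is infinite or diverges as $\lambda\to0$. We know of no earlier example of one state of finite energy that works for all $\lambda\in(0,1/2)$. The recent characterisations of positive capacity for single-mode Gaussian channels [1] and for discrete beam splitters [8] do not cover (1.2) with non-Gaussian $\sigma$.

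Call a pure state *elementary* if a Gaussian unitary maps it to an exponential polynomial
$$
\sum_{i=1}^d p_i(z)e^{\alpha_iz}, \tag{1.5}
$$
with non-zero polynomials $p_i$ and distinct $\alpha_i\in\mathbb C$. The case $d=1$ gives all states of finite stellar rank [5], including all finite superpositions of Fock states. Constant $p_i$ give the cat states with any number of components, squeezed or not.

**Theorem 1.2.** *Let $\sigma$ be elementary, $0<\lambda<1/2$ and $N>0$. Then*
$$
Q(\Phi_{\lambda,\sigma},N)>0\quad\Longleftrightarrow\quad\sigma\text{ is not Gaussian}.
$$
*In the non-Gaussian case, some input of rank two and finite energy has positive coherent information in a single use of the channel.*

Thus $|1\rangle$ works for all $\lambda\in(0,1/2)$. So does $|0\rangle+\varepsilon|1\rangle$ for any $\varepsilon\ne0$, although its energy can be arbitrarily small.

**Corollary 1.3.** *Let $N>0$.*

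*(a) For $n\ge1$, the capacity $Q(\Phi_{\lambda,|n\rangle},N)$ vanishes exactly at $\lambda=0$ and $\lambda=1/2$.*

*(b) Let $\sigma$ be elementary and non-Gaussian, and let $J\subset(0,1/2)$ be compact. Every state of finite energy, pure or mixed, that is close enough to $\sigma$ in trace norm gives positive capacity for all $\lambda\in J$.*

*(c) Equip the unit vectors of finite energy with the metric given by the norm $\|(1+b^*b)^{1/2}\sigma\|$. Those that give positive capacity for all $\lambda\in(0,1/2)$ contain a dense $G_\delta$ set.*

### 1.3. Capacity for a Bright Environment

The inputs in Theorem 1.2 are tailored to the channel. Mele, Lami and Giovannetti [12] conjectured that, for a Fock environment, the thermal input already suffices once $n$ is large. That is, for $N>0$ and $0<\lambda<1/2$ one should have $I(\tau_N,\Phi_{\lambda,|n\rangle})>0$ for all large $n$. We prove this uniformly in $\lambda$ and find the leading term.

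**Theorem 1.4.** *Let $N>0$ and $K:=N(N+1)$. There is a constant $C_N$ such that, for $C_N/n\le\lambda<1/2$,*
$$
I(\tau_N,\Phi_{\lambda,|n\rangle})=\frac{1-2\lambda}{n\lambda(1-\lambda)}\left(\frac{K(2K+1)}{2(2N+1)^3}+O\big((n\lambda)^{-1/2}\big)\right)>0. \tag{1.6}
$$
*The implied constant depends only on $N$.*

The entanglement-assisted classical capacity is at least $g(N)+I(\tau_N,\Phi)$, see [12]. In the range of Theorem 1.4 it therefore exceeds the unassisted classical capacity $g(N)$ of the noiseless channel.

Next we optimise over the environment. Put
$$
Q_*(\lambda,N,M):=\sup\{Q(\Phi_{\lambda,\sigma},N):\ \sigma\text{ has energy at most }M\},
$$
where $\sigma$ may be mixed. Whether the environment energy has to diverge to sustain a constant rate as $\lambda\to0$ was left open in [10]. For $N=1/2$ and small $\lambda$, the bounds proved there place the best constant rate between $0.0244$ and $1.377$ qubits per use. Let $h$ denote the binary entropy.

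**Theorem 1.5.** *Let $0<\lambda\le1/2$, $N>0$ and $M>0$. Then*
$$
Q_*(\lambda,N,M)\ge g(N)-2g\Big(\frac{N(N+1)}{1+\lambda M}\Big)-4\sqrt{\lambda(2N+1)+\frac1{2M+4}} . \tag{1.7}
$$
*If $\varepsilon:=4\lambda(2NM+N+M)\le1/2$, then also*
$$
Q_*(\lambda,N,M)\le h(\varepsilon)+2\varepsilon\,g\Big(\frac{5N+2\lambda M}{\varepsilon}\Big). \tag{1.8}
$$
*Consequently, for fixed $N$ and $M=M(\lambda)$,*
$$
\lim_{\lambda\to0}Q_*(\lambda,N,M)=
\begin{cases}0&\text{if }\lambda M\to0,\\ g(N)&\text{if }\lambda M\to\infty.\end{cases} \tag{1.9}
$$

**Remark 1.6.** The energy of order $1/\lambda$ used in [10] is therefore necessary for a constant rate, although by Theorem 1.2 it is not necessary for a positive rate. Moreover, the best constant for $N=1/2$ and $\lambda\to0$ is the upper value $g(1/2)/\log2=1.377\ldots$ qubits per use.

Section 2 proves Theorem 1.2 and Corollary 1.3 by comparing the supports of the two outputs. Section 3 proves Theorem 1.4, and Section 4 proves Theorem 1.5. Section 5 lists what remains open. The standard facts that we use are stated in the Appendix.

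## 2. Output Supports: The Fixed Environment

Let $\sigma$ be pure. For an input vector $\psi$, write $\Psi_\psi:=U_\lambda(\psi\otimes\sigma)$. Let $\mathcal S_B(\psi)$ and $\mathcal S_E(\psi)$ be the supports of its two marginals. They are the closed linear spans of the functions $\Psi_\psi(\cdot,Y)$ and $\Psi_\psi(X,\cdot)$, respectively, and they have the same dimension.

We use the log-singularity criterion of Siddhu [14] and Singh and Datta [15]; the underlying entropy limit also appears in [3]. Our outputs can have infinite rank, so we include a proof.

**Lemma 2.1.** *Let $\varphi,\psi$ be unit vectors of finite energy such that*
$$
\mathcal S_E(\varphi)\subset\mathcal S_E(\psi),\qquad \mathcal S_B(\varphi)\not\subset\mathcal S_B(\psi). \tag{2.1}
$$
*Then $\rho_\varepsilon=(1-\varepsilon)|\psi\rangle\langle\psi|+\varepsilon|\varphi\rangle\langle\varphi|$ has positive coherent information for small $\varepsilon>0$.*

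*Proof.* At either output, let $\alpha$ and $\beta$ be the states produced by $\psi$ and $\varphi$. Put
$$
\omega=(1-\varepsilon)\alpha+\varepsilon\beta,\qquad \chi=S(\omega)-(1-\varepsilon)S(\alpha)-\varepsilon S(\beta).
$$
All these entropies are finite. A pure input gives equal entropies at $B$ and $E$, so the coherent information is $\chi_B-\chi_E$.

At $B$, the state $\beta$ has weight $\delta>0$ outside the support of $\alpha$. Measuring the projection onto this support gives, by the Holevo bound,
$$
\chi_B\ge h(\varepsilon\delta)-\varepsilon h(\delta)=\delta\,\varepsilon\log(1/\varepsilon)+O(\varepsilon).
$$

At $E$, let $P$ project onto finitely many eigenvectors of $\alpha$ with positive eigenvalues, the smallest of which is $\mu$. Put $\beta'=P^\perp\beta P^\perp$. By (2.1), we can choose $P$ so that $\operatorname{Tr}\beta'\le\delta/2$. The state
$$
\omega'=(1-\varepsilon)\alpha+\varepsilon(P\beta P+\beta')
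$$
commutes with $P$. It dominates both $(1-\varepsilon)\alpha$ and $(1-\varepsilon)\mu P+\varepsilon\beta'$. Operator monotonicity of the logarithm gives
$$
-\operatorname{Tr}\alpha\log\omega'\le S(\alpha)-\log(1-\varepsilon),
$$
$$
-\operatorname{Tr}\beta\log\omega'\le-\log((1-\varepsilon)\mu)-\operatorname{Tr}\beta'\log\beta'+\tfrac\delta2\log(1/\varepsilon).
$$
Here $-\operatorname{Tr}\beta'\log\beta'\le S(\beta)+\log2$. Since $S(\omega)\le-\operatorname{Tr}\omega\log\omega'$, we get $\chi_E\le\frac\delta2\varepsilon\log(1/\varepsilon)+O(\varepsilon)$. Hence $\chi_B>\chi_E$ for small $\varepsilon$. ∎

Condition (2.1) does not depend on normalisation, which we ignore from now on. Fix $0<\lambda<1/2$ and change variables:
$$
x=\sqrt\lambda X,\qquad y=\sqrt\eta\,Y,\qquad w=x+y,\qquad f(z)=\sigma(z/\sqrt{\lambda\eta}).
$$
Then
$$
\Psi_\psi=\psi(w)f(\eta x-\lambda y),\qquad \eta x-\lambda y=x-\lambda w=\eta w-y. \tag{2.2}
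$$
Let $\Pi_k$ be the space of polynomials of degree at most $k$.

The next lemma uses two coherent inputs chosen so that two of their components coincide at $E$. The same coincidence is used for large cat states in [16].

**Lemma 2.2.** *If $f$ has the form (1.5) with $d\ge2$, then (2.1) holds for $\varphi=1$ and $\psi=1+e^{\xi w}$, with a suitable $\xi$.*

*Proof.* Number the exponents so that $|\alpha_2-\alpha_1|$ is the smallest distance between two of them. Put $\xi=\lambda(\alpha_2-\alpha_1)$ and $n_i=\deg p_i$. The polynomial $p_i(\eta x-\lambda y)$ has support $\Pi_{n_i}$ in each variable. Hence, for any $\zeta\in\mathbb C$,
$$
\mathcal S_B(e^{\zeta w})=\bigoplus_i e^{(\zeta+\eta\alpha_i)x}\,\Pi_{n_i},\qquad
\mathcal S_E(e^{\zeta w})=\bigoplus_i e^{(\zeta-\lambda\alpha_i)y}\,\Pi_{n_i},
$$
as algebraic direct sums. Both spaces have dimension $D=\sum_i(n_i+1)$.

Since $0<|\xi|<\eta|\alpha_2-\alpha_1|$, the exponents at $B$ for $\zeta=0$ and $\zeta=\xi$ are all different. So $\mathcal S_B(1)\cap\mathcal S_B(e^{\xi w})=\{0\}$. Applying to $\Psi_\psi$ functionals that vanish on one of these two spaces shows that
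$$
\mathcal S_E(\psi)=\mathcal S_E(1)+\mathcal S_E(e^{\xi w}).
$$
This gives the first part of (2.1). Because $\xi-\lambda\alpha_2=-\lambda\alpha_1$, it also gives
$$
\dim\mathcal S_B(\psi)=\dim\mathcal S_E(\psi)<2D.
$$
If $\mathcal S_B(\psi)$ contained $\mathcal S_B(1)$, it would contain $\mathcal S_B(\psi-1)$ as well, and so have dimension $2D$. This gives the second part. ∎

It remains to treat a polynomial $f$ of degree $n\ge1$, which we may take to be monic.

**Example 2.3.** For $f(z)=z$ and $\lambda=1/3$, take $\varphi=1$ and $\psi=w^2$. The outputs are proportional to $2x-y$ and $2x^3+3x^2y-y^3$. The space $\mathcal S_E(\psi)$ contains $1$ and $y$, whereas $\mathcal S_B(\psi)$ does not contain $x$. Thus (2.1) holds.

This cancellation uses the special value of $\lambda$. In general we force a cancellation at $B$ by making $\psi$ solve a differential equation. A comparable cancellation at $E$ would give a second equation, with incompatible local exponents. These exponents are the roots in $s$ of
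$$
P_\theta(k,s):=\sum_{l=0}^n\binom nl k^{\underline l}\,(-\theta)^{n-l}s^{\overline{n-l}}, \tag{2.3}
$$
where $k^{\underline l}$ and $s^{\overline l}$ are the falling and rising factorials.

**Lemma 2.4.** *If the integer $j$ is large enough, there are no $s\in\mathbb C$ and $k\in\{0,\dots,j\}$ with $P_\lambda(j,s)=P_\eta(k,s)=0$.*

*Proof.* The polynomial $P_\theta(k,s)-(k-\theta s)^n$ has total degree at most $n-1$ in $(k,s)$. A common zero therefore satisfies
$$
|j-\lambda s|^n+|k-\eta s|^n\le C(j+|s|)^{n-1}.
$$
Along a sequence of common zeros with $j\to\infty$, this gives first $s/j\to1/\lambda$ and then $k/j\to\eta/\lambda$. Since $\eta/\lambda>1$, this contradicts $k\le j$. ∎

Fix such a $j>n$, and put
$$
q(\xi)=\xi^j(\xi-1)^j,\qquad \ell_q(u)=\big(q(\partial_x)u\big)(0),\qquad \mathcal T=\Pi_{j-n-1}+e^w\,\Pi_{j-n-1}.
$$
The functional $\ell_q$ is continuous on the Hilbert space of $B$, and $\ell_q(x^le^{\xi x})=q^{(l)}(\xi)$.

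**Lemma 2.5.** *There is an entire function $\psi\notin\mathcal T$ of exponential type such that $\ell_q$ vanishes on $\mathcal S_B(\psi)$.*

*Proof.* By (2.2) and the Leibniz rule, the required condition is
$$
\sum_{l=0}^n\frac{\eta^l}{l!}f^{(l)}(-\lambda y)\,\big(q^{(l)}(\partial)\psi\big)(y)=0. \tag{2.4}
$$
This equation has order $2j$ and leading coefficient $f(-\lambda y)$. We count its solutions by the usual index argument, cf. [11].

Take an open disc containing the zeros of $f(-\lambda y)$. Let $A^m$ be the Banach space of holomorphic functions on the disc whose derivatives up to order $m$ extend continuously to its closure. The map $\partial^{2j}:A^{2j}\to A^0$ has index $2j$. Multiplication by $f(-\lambda y)$ on $A^0$ has index $-n$. The lower-order terms of (2.4) are compact from $A^{2j}$ to $A^0$, by the Arzelà–Ascoli theorem. So (2.4) has at least $2j-n$ linearly independent holomorphic solutions on the disc.

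The equation has no finite singular point outside the disc, so these solutions extend to entire functions. After division by $f(-\lambda y)$, its coefficients are bounded near infinity. Gronwall's inequality along rays then shows that the solutions have exponential type. Finally, $\dim\mathcal T=2j-2n<2j-n$, so some solution lies outside $\mathcal T$. ∎

Functions of exponential type lie in $\mathcal H$ and have finite energy, so $\psi$ is an admissible input.

**Lemma 2.6.** *For this $\psi$ there is $\xi_0\in\{0,1\}$ such that $e^{\xi_0y}\,\Pi_j\subset\mathcal S_E(\psi)$.*

*Proof.* For a continuous linear functional $\ell$ vanishing on $\mathcal S_E(\psi)$, put $r(\xi)=\ell(e^{\xi y})$. This function is entire, and $\ell(y^le^{\xi y})=r^{(l)}(\xi)$.

Suppose that the lemma fails. Then, for each $\xi_0\in\{0,1\}$, some such $r$ vanishes at $\xi_0$ to an order $k(\xi_0)\le j$, possibly zero. A vector space is not the union of two proper subspaces, so one $r$ has this property at both points. We fix it and deduce that $\psi\in\mathcal T$.

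*Step 1: two equations for the Borel transform.* Let $F(\xi)=\sum_{m\ge0}\psi^{(m)}(0)\xi^{-m-1}$. It is holomorphic near infinity and vanishes there. Integrating over a large circle, we have for every polynomial $p$
$$
p(w)\psi(w)=\frac1{2\pi i}\oint\big(p(-\partial)F\big)(\xi)\,e^{\xi w}\,d\xi. \tag{2.5}
$$
Define the differential operators
$$
\mathcal B=\sum_{l=0}^n\frac{q^{(l)}(\xi)}{l!}f^{(l)}(\lambda\partial),\qquad
\mathcal E=\sum_{l=0}^n\frac{(-1)^lr^{(l)}(\xi)}{l!}f^{(l)}(-\eta\partial).
$$
In (2.2), expand $f(x-\lambda w)$ in powers of $x$, use (2.5), and apply $\ell_q$ in the variable $x$. This gives $\oint(\mathcal BF)e^{\xi y}d\xi=0$ for all $y$. Similarly, expand $f(\eta w-y)$ in powers of $y$ and apply $\ell$. This gives $\oint(\mathcal EF)e^{\xi x}d\xi=0$ for all $x$. Hence the Laurent series of $\mathcal BF$ and $\mathcal EF$ contain no negative powers. In other words,
$$
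\mathcal BF=G_1,\qquad \mathcal EF=G_2,\qquad G_1,G_2\text{ entire}. \tag{2.6}
$$

*Step 2: local exponents.* The operator $\mathcal B$ has order $n$ and leading coefficient $\lambda^nq$. At $\xi_0\in\{0,1\}$, its coefficient of $\partial^m$ vanishes to order at least $j-(n-m)$. So $0$ and $1$ are its only finite singular points, and both are regular (Appendix A.2).

Put $t=\xi-\xi_0$ and $k=k(\xi_0)$. Let $u=t^{-s}v(t)$, where $v$ is holomorphic near $0$ and $v(0)\ne0$. The leading term of $f^{(l)}(z)/l!$ is $\binom nlz^{n-l}$. Therefore
$$
\mathcal Bu=t^{j-n-s}\big(c\,P_\lambda(j,s)+O(t)\big),\qquad
\mathcal Eu=t^{k-n-s}\big(c'P_\eta(k,s)+O(t)\big), \tag{2.7}
$$
with $c,c'\ne0$. By Lemma 2.4, the two leading coefficients cannot both vanish.

*Step 3: $F$ is single-valued.* Consider the germs, at a point close to $0$, that solve $\mathcal Bu=\mathcal Eu=0$. They form a finite-dimensional space, which continuation around $0$ maps to itself. If this space were non-zero, it would contain an eigenvector of that map. By Appendix A.2, the eigenvector would have the form $t^{-s}v(t)$, contradicting Step 2. So the two homogeneous equations have no common non-zero solution.

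By the first equation in (2.6), $F$ continues analytically along every path in $\mathbb C\setminus\{0,1\}$. Every branch satisfies both equations in (2.6). The difference of two branches solves both homogeneous equations, and is therefore zero.

*Step 4: $F$ is rational.* By Step 3 and Appendix A.2, $F$ has at most poles at $0$ and $1$. Suppose that one of them has order $s>j-n$. Then both exponents in (2.7) are negative. Since $G_1$ and $G_2$ are entire, both leading coefficients must vanish, which is impossible.

Thus $F$ is rational, vanishes at infinity, and has poles only at $0$ and $1$, of order at most $j-n$. By (2.5), $\psi\in\mathcal T$. This contradicts the choice of $\psi$. ∎

*Proof (of Theorem 1.2).* The beam splitter commutes with the same squeezing or rotation applied to both modes. A displacement of the environment becomes a product of displacements of $B$ and $E$. So a Gaussian unitary applied to $\sigma$ changes the channel only by Gaussian unitaries at its input and output, and these preserve finiteness of the energy.

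If $\sigma$ is Gaussian, we may therefore take it to be the vacuum. The capacity is then zero at all energies [10].

Otherwise, we may assume that $f$ has the form (1.5) with $d\ge2$, or that it is a polynomial of degree $n\ge1$. In the first case, Lemma 2.2 gives (2.1). In the second case, take $\psi$ and $\xi_0$ from Lemmas 2.5 and 2.6, and put $\varphi(w)=w^{j-n}e^{\xi_0w}$. Then
$$
\Psi_\varphi=e^{\xi_0(x+y)}(x+y)^{j-n}f(\eta x-\lambda y).
$$
The polynomial factor has total degree $j$, so
$$
\mathcal S_E(\varphi)\subset e^{\xi_0y}\,\Pi_j\subset\mathcal S_E(\psi).
$$
Its coefficient of $x^j$ is $\eta^n$, and $q$ has a zero of order exactly $j$ at $\xi_0$. Hence
$$
\ell_q\big(\Psi_\varphi(\cdot,y)\big)=\eta^nq^{(j)}(\xi_0)e^{\xi_0y}\ne0,
$$
whereas $\ell_q$ vanishes on $\mathcal S_B(\psi)$. So (2.1) holds in this case too. Lemma 2.1 and Remark 1.1 finish the proof. ∎

*Proof (of Corollary 1.3).* (a) Theorem 1.2 covers $0<\lambda<1/2$. At $\lambda=0$ the channel is constant. At $\lambda=1/2$ the capacity vanishes for every parity-invariant environment [10, Theorem 1]. At $\lambda=1$ the channel is noiseless. For $1/2<\lambda<1$, Appendix A.1 gives
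$$
I(\tau_\nu,\Phi_{\lambda,|n\rangle})\ge\log\lambda+g(\nu)-g(\eta\nu+\lambda n).
$$
The right side tends to $\log(\lambda/\eta)>0$ as $\nu\to\infty$, so Remark 1.1 applies.

(b) For a fixed input of rank two, the output on $RB$ depends continuously on $(\lambda,\sigma)$ in trace norm. Since $\dim R=2$, the coherent information is continuous as well (Appendix A.1). Each $\lambda\in J$ thus has a neighbourhood on which one input works for all environments near $\sigma$. Finitely many of these neighbourhoods cover $J$.

(c) The metric space is complete, and normalised non-constant polynomials are dense in it. By (b), for each $m\ge5$ an open dense set of vectors gives positive capacity on $[1/m,\,1/2-1/m]$. Intersect these sets and apply Baire's theorem. ∎

## 3. Photon Statistics: The Fock Environment

In this section the constants may depend on $N$, but not on $n$ or $\lambda\in(0,1)$.

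By phase covariance, $\Phi_{\lambda,|n\rangle}(\tau_N)$ is diagonal in the Fock basis. Let $p(l)$, $l\ge0$, be its diagonal entries, and let $H_n(\lambda)$ be their entropy. The state of $E$ is obtained by exchanging $\lambda$ and $\eta$. So, as in [12],
$$
I(\tau_N,\Phi_{\lambda,|n\rangle})=H_n(\lambda)-H_n(1-\lambda). \tag{3.1}
$$

Put $m=\lambda N$. The sum $\sum_lp(l)(1+t)^l$ is the expectation of the normally ordered exponential of $t$ times the photon number of $B$. The thermal input is a Gaussian mixture of coherent states. Averaging over this mixture leaves the operator
$$
(1-mt)^{-1}:\!\exp\Big(\frac{\eta t}{1-mt}\,b^*b\Big)\!:\ .
$$
Since $\langle n|:\!e^{vb^*b}\!:|n\rangle=(1+v)^n$, we obtain
$$
\sum_lp(l)(1+t)^l=\frac1{1-mt}\Big(1+\frac{\eta t}{1-mt}\Big)^n,\qquad -1\le t\le0. \tag{3.2}
$$
Thus $p$ is the law of a sum $Z_0+Z_1+\dots+Z_n$ of independent random variables. Here $Z_0$ is geometric with mean $m$, and for $i\ge1$
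$$
\mathbb P(Z_i=0)=\frac{\lambda(1+N)}{1+m},\qquad \mathbb P(Z_i=l)=\frac{\eta\,m^{l-1}}{(1+m)^{l+1}}\quad(l\ge1). \tag{3.3}
$$
The factorial moments of $Z_1$ are $r!\,\eta m^{r-1}$. Its first three cumulants are therefore
$$
\eta,\qquad \lambda\eta(2N+1),\qquad \lambda\eta(6\lambda K+2\lambda-1).
$$
Define
$$
s^2=n\lambda\eta(2N+1),\qquad \gamma(\lambda)=\frac{6\lambda K+2\lambda-1}{2N+1}.
$$

We need an Edgeworth expansion of the entropy. The method is classical [4, 13], and we give the argument in order to check its uniformity in $\lambda$.

**Lemma 3.1.** *There are smooth functions $a_r$ on $[0,1]$ such that, for every integer $L\ge2$,*
$$
H_n(\lambda)=\tfrac12\log(2\pi es^2)+\sum_{r=2}^La_r(\lambda)s^{-r}+O(s^{-L-1}) \tag{3.4}
$$
*as $s\to\infty$, uniformly in $\lambda$. Moreover, $a_2=m(1+m)/2-\gamma^2/12$.*

*Proof.* Let $\chi(\theta)=\mathbb E\,e^{i\theta(Z_1-\eta)}$. It is jointly analytic in $(\lambda,\theta)$ near $[0,1]\times\{0\}$, and it equals $1$ at $\lambda=0$ and $\lambda=1$. So $\log\chi(\theta)/(\lambda\eta)$ is jointly analytic there, and
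$$
n\log\chi(\theta)=s^2\Big(-\frac{\theta^2}2+\frac{\gamma(i\theta)^3}6+\theta^4A(\lambda,\theta)\Big) \tag{3.5}
$$
with $A$ analytic. For real $|\theta|\le\pi$,
$$
1-|\chi(\theta)|^2\ge2\,\mathbb P(Z_1=0)\,\mathbb P(Z_1=1)(1-\cos\theta)\ge c\lambda\eta\theta^2 .
$$
Hence $|\chi(\theta)|^n\le e^{-c's^2\theta^2}$. The characteristic function of $Z_0$ is also jointly analytic near $[0,1]\times\{0\}$.

Put $u=(l-n\eta)/s$, and let $\phi$ be the standard normal density. In the Fourier inversion formula for $p(l)$, the region $|\theta|>s^{-1}\log s$ contributes less than any power of $1/s$. On the remaining region, expand with (3.5). For every $J$ this gives, uniformly in $l$ and $\lambda$,
$$
s\,p(l)=\phi(u)\Big(1+\sum_{r=1}^Js^{-r}W_r(u)\Big)+O(s^{-J-1}). \tag{3.6}
$$
The $W_r$ are polynomials whose coefficients are smooth in $\lambda\in[0,1]$. They satisfy
$$
\int\phi W_r=0,\qquad W_1=mu+\frac\gamma6(u^3-3u).
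$$

We first discard the tails. Let $T=D\sqrt{\log s}$ with $D$ fixed. Formula (3.5) at $\theta=\pm iT/s$ and Markov's inequality give $\mathbb P(|u|>T)=O(s^{-D^2/2})$. On this event, use $-p\log p\le pv+e^{-v}$ with $v=|u|+(L+2)\log s$. We have $\mathbb Eu^2=O(1)$ and $\sum_le^{-|u|}=O(s)$. By the Cauchy–Schwarz inequality, the tails contribute $O(s^{-L-1})$ to the entropy once $D$ is large.

For $|u|\le T$ we have $\phi(u)\ge cs^{-D^2/2}$. If $J$ is large, the error in (3.6) is therefore a relative error $O(s^{-L-2})$, and we may expand $\log p(l)$ by Taylor's formula. This produces sums $s^{-1}\sum_l\phi(u)W(u)$ with polynomials $W$. For large $D$, Gaussian tail bounds and Poisson summation replace them by $\int\phi W$, within the error allowed in (3.4). The result is an expansion in powers of $1/s$ with smooth coefficients.

To identify the first terms, note that $\mathbb Eu^2=1+(m+2m^2)/s^2$ and $\int\phi W_1^2=m^2+\gamma^2/6$. Since $\int\phi W_r=0$, the expansion reads
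$$
H_n(\lambda)=\log(s\sqrt{2\pi})+\tfrac12\mathbb Eu^2-\frac1{2s^2}\int\phi W_1^2+O(s^{-3}).
$$
So there is no term of order $1/s$, and $a_2$ is as stated. ∎

*Proof (of Theorem 1.4).* The quantity $s$ is unchanged under $\lambda\mapsto1-\lambda$, so the logarithms in (3.4) cancel in (3.1). Using $(2N+1)^2=4K+1$, we find
$$
a_2(\lambda)-a_2(1-\lambda)=(2\lambda-1)\Big(\frac K2-\frac{K(3K+1)}{4K+1}\Big)=(1-2\lambda)\frac{K(2K+1)}{2(2N+1)^2}.
$$
Lemma 3.1 with $L=2$ now gives the asymptotic formula in (1.6) for $\lambda\le1/4$.

For $1/4\le\lambda<1/2$ we must show that the error also carries the factor $1-2\lambda$. On $[1/4,3/4]$, the first two $\lambda$-derivatives of $\log\mathbb P(Z_i=l)$ are $O(1+l)$ for all $i\ge0$. Now $p(l)$ is a sum of products of $n+1$ such probabilities, with arguments adding up to $l$. Hence
$$
|\partial_\lambda p(l)|\le C(n+l)p(l),\qquad |\partial_\lambda^2p(l)|\le C(n+l)^2p(l).
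$$
For fixed $n$, the tails of $p$ decay exponentially, uniformly on this interval, so we may differentiate the entropy term by term. Using $-p\log p\le pl+e^{-l}$, we get
$$
|H_n''(\lambda)|\le C\sum_l(n+l)^2p(l)\big(1+|\log p(l)|\big)=O(n^3).
$$

Consider the remainder
$$
\Delta(\lambda)=H_n(\lambda)-H_n(1-\lambda)-\sum_{r=2}^{11}\big(a_r(\lambda)-a_r(1-\lambda)\big)s^{-r}.
$$
On $[1/4,3/4]$ it satisfies $\Delta=O(n^{-6})$ and $\Delta''=O(n^3)$. Taylor's formula with step $n^{-9/2}$ gives $\Delta'=O(n^{-3/2})$. As $\Delta(1/2)=0$, we conclude that $\Delta=O(|1-2\lambda|\,n^{-3/2})$.

The terms with $3\le r\le11$ obey the same bound, because the $a_r$ are smooth. This proves the asymptotic formula on the whole range. Positivity follows by taking $C_N$ large. ∎

## 4. Energy and Capacity Bounds

### 4.1. A lower bound from random phases

We use a pure environment with thermal photon statistics and random phases. The second-moment estimate below is of the kind used in decoupling arguments, cf. [9].

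Let $t_k$ be the eigenvalues of $\tau_M$, and let $\theta_k$ be independent and uniform on $[0,2\pi)$. The state
$$
\sigma_\theta=\sum_k\sqrt{t_k}\,e^{i\theta_k}|k\rangle
$$
has energy $M$, and its average is $\tau_M$. Send the input $\tau_N$, purified by a two-mode squeezed vacuum $\Omega$. Let $\rho_\theta$ be the output state on $RE$, and put
$$
\bar\rho=\mathbb E\rho_\theta,\qquad \delta=(1+\lambda N+\eta M)^{-1}.
$$

**Lemma 4.1.** *We have $\mathbb E\,S(\rho_\theta)\ge S(\bar\rho)-\sqrt\delta\,\operatorname{Tr}\sqrt{\bar\rho}$.*

*Proof.* Regard the vector $U_\lambda(\Omega\otimes|k\rangle)$ as a Hilbert–Schmidt operator $T_k$ from the conjugate space of $B$ to the space of $RE$. Then $\rho_\theta=TT^*$, where $T=\sum_k\sqrt{t_k}e^{i\theta_k}T_k$ converges absolutely. Also $\bar\rho=\sum_kt_kT_kT_k^*$.

The operator $\sum_kt_kT_k^*T_k$ is the transpose of the average state of $B$. That state is $\tau_{\lambda N+\eta M}$, whose norm is $\delta$. Averaging over the phases therefore gives
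$$
\mathbb E\rho_\theta^2=\bar\rho^2+\sum_{k,l}t_kt_l\,T_kT_l^*T_lT_k^*-\sum_kt_k^2(T_kT_k^*)^2\le\bar\rho^2+\delta\bar\rho. \tag{4.1}
$$

Put $\omega=\bar\rho+\delta\mathbb 1$. Expanding in eigenbases of $\rho_\theta$ and $\omega$ and using $\log t\le t-1$, we have
$$
\operatorname{Tr}\rho_\theta(\log\rho_\theta-\log\omega)\le\operatorname{Tr}\rho_\theta^2\,\omega^{-1}-1.
$$
By (4.1), the expectation of the right side is at most zero. So $\mathbb E\,S(\rho_\theta)\ge-\operatorname{Tr}\bar\rho\log(\bar\rho+\delta\mathbb 1)$. The lemma follows from $\log(1+t)\le\sqrt t$. ∎

*Proof (of (1.7)).* The average energy of $E$ is $L=\eta N+\lambda M$. By (1.3), Lemma 4.1 and concavity of the entropy, some choice of phases satisfies
$$
I(\tau_N,\Phi_{\lambda,\sigma_\theta})\ge S(\bar\rho)-g(L)-\sqrt\delta\,\operatorname{Tr}\sqrt{\bar\rho}. \tag{4.2}
$$

The state $\bar\rho$ is centred and Gaussian, and its two modes have energies $N$ and $L$. The only other non-zero normally ordered second moments are $\langle a_Ra_E\rangle$ and its conjugate, of squared modulus $\eta N(N+1)$. A two-mode squeezer maps $\bar\rho$ to a product of thermal states. It preserves the difference of the energies, so this product is $\tau_{N-d}\otimes\tau_{L-d}$ for some $d\le\min(N,L)$. It also preserves the determinant of the covariance matrix, so
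$$
\begin{aligned}
(N-d+\tfrac12)(L-d+\tfrac12)&=(N+\tfrac12)(L+\tfrac12)-\eta N(N+1)\\
&=\lambda(N+\tfrac12)(M+\tfrac12)+\tfrac\eta4 .
\end{aligned} \tag{4.3}
$$

The first equality says that $d(N+L+1-d)=\eta N(N+1)$. Hence $0\le d\le N(N+1)/(1+\lambda M)$. By subadditivity of $g$,
$$
S(\bar\rho)-g(L)=g(N-d)+g(L-d)-g(L)\ge g(N)-2g(d).
$$

Next, $\operatorname{Tr}\sqrt{\tau_\nu}=\sqrt\nu+\sqrt{\nu+1}\le2\sqrt{\nu+1/2}$, and $\delta\le2/(M+2)$. With (4.3), these give
$$
\sqrt\delta\,\operatorname{Tr}\sqrt{\bar\rho}\le4\sqrt{\lambda(2N+1)+\frac1{2M+4}} .
$$
Inserting the last two estimates into (4.2) proves (1.7). ∎

### 4.2. An upper bound for a dim environment

*Proof (of (1.8) and (1.9)).* Purify $\sigma$ by a system $E'$, and give $E'$ to the receiver. This does not decrease the coherent information, which is in turn at most the output entropy. By (1.4), subadditivity and concavity of the entropy,
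$$
Q(\Phi_{\lambda,\sigma},N)\le\sup_\rho S(BE'),
$$
where $\rho$ runs over single-mode inputs of energy at most $N$.

Purify $\rho$ by $\Omega=\sum_k|k\rangle_R\otimes\sqrt\rho\,|k\rangle$. Then $R$ also has energy at most $N$. The total output is pure, so $S(BE')=S(RE)$.

By (1.1), $U_0$ exchanges the two modes. Moreover, $U_\lambda=U_0e^{\vartheta G}$, where $G=a^*b-ab^*$ and $|\vartheta|=\arcsin\sqrt\lambda$. In particular, $\vartheta^2\le\lambda/\eta\le2\lambda$. Let $\Xi$ be the product of $\Omega$ and the purification of $\sigma$. Then
$$
\|(U_\lambda-U_0)\Xi\|^2\le\vartheta^2\|G\Xi\|^2\le4\lambda\big((N+1)M+N(M+1)\big)=\varepsilon.
$$
Let $P$ be the projection onto $\Omega$ in the space of $RE$, and put $\Psi=U_\lambda\Xi$. Since $P^\perp U_0\Xi=0$, we have $t:=\|P^\perp\Psi\|^2\le\varepsilon$. If $t=0$, then $S(RE)=0$, so assume $t>0$.

Let $\hat N$ be the total photon number of $RE$. The energy of $E$ is at most $2N+2\lambda M$, and that of $\Omega$ is at most $2N$. Hence
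$$
\|\hat N^{1/2}P^\perp\Psi\|^2\le2\|\hat N^{1/2}\Psi\|^2+2\|\hat N^{1/2}P\Psi\|^2\le10N+4\lambda M.
$$
Pinching the state of $RE$ by $P$ and $P^\perp$ does not decrease its entropy. The block $P$ has rank one, and the other block is a two-mode state whose energy we have just bounded. By Appendix A.1,
$$
S(RE)\le h(t)+2t\,g\Big(\frac{5N+2\lambda M}{t}\Big).
$$
The right side increases with $t\in(0,1/2]$, because $g$ is concave and $g(0)=0$. This proves (1.8).

Finally, let $\lambda\to0$. If $\lambda M\to0$, then $\varepsilon\to0$ and the right side of (1.8) tends to zero. If $\lambda M\to\infty$, the right side of (1.7) tends to $g(N)$, which is also an upper bound for $Q_*$. This proves (1.9) and completes the proof of Theorem 1.5. ∎

## 5. Concluding Remarks

Positivity of the capacity and its size place very different demands on the environment. One photon gives a positive capacity at every $\lambda\in(0,1/2)$, whereas a rate that survives the limit $\lambda\to0$ takes at least of order $1/\lambda$ photons.

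We have not proved that *every* non-Gaussian pure environment gives positive capacity on all of $(0,1/2)$. Theorem 1.2 and Corollary 1.3 cover the elementary states and a residual set. The count in Lemma 2.5 loses one solution for each zero of $f$, so it does not extend directly to a general Bargmann function with infinitely many zeros.

Theorem 1.2 gives no explicit rate. For a single photon and fixed $N$, the bound (1.8) shows that the capacity is $O(\lambda\log(1/\lambda))$, but its true order is unknown to us. It would also be interesting to find the limit of $Q_*$ when $\lambda M$ tends to a positive constant, and to replace the random phases of Section 4.1 by explicit ones.

## Appendix: Entropy Inequalities and Singular Points

**A.1 Entropy.** We use the following facts.

- A state of $k$ modes with total energy at most $k\nu$ has entropy at most $kg(\nu)$. The function $g$ is increasing and concave with $g(0)=0$, and hence subadditive.
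- If $\dim R<\infty$, then $S(RB)-S(B)$ is uniformly continuous in trace norm, with a modulus that depends only on $\dim R$ [2].
- For single-mode states of finite energy, the entropy power inequality [7] states that
$$
e^{S(\Phi_{\lambda,\sigma}(\rho))}\ge\lambda e^{S(\rho)}+\eta e^{S(\sigma)}.
$$

**A.2 Regular singular points.** Let $\mathcal L=\sum_{m=0}^nc_m(t)\partial_t^m$ have holomorphic coefficients near $0$. The point $0$ is a regular singular point if $\operatorname{ord}_0c_m\ge\operatorname{ord}_0c_n-(n-m)$ for all $m$; see [6, Chapter 4].

In that case, let $\mathcal Lu=G$ with $G$ holomorphic near $0$. The vector $V=(u,tu',\dots,t^{n-1}u^{(n-1)})$ solves a system $tV'=A(t)V+V_0(t)$, with $A$ holomorphic and $V_0$ meromorphic. By Gronwall's inequality, $u=O(|t|^{-C})$ in every sector of finite opening. This has two consequences.

- A single-valued solution has at most a pole at $0$.
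- Suppose that $G=0$, $u\ne0$, and continuation around $0$ multiplies $u$ by a constant. Then $u=t^{-s}v(t)$ for some $s\in\mathbb C$, with $v$ holomorphic and $v(0)\ne0$.
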